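\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\den}{den}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}

\begin{document}
\title{Denominators of differentially algebraic power series:\\ the P\'olya--Popken bound is optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
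\maketitle

\begin{abstract}
We disprove Mahler's conjecture (1976) that the bound $\exp(O(n\log^2n))$ of P\'olya and Popken (1935) for the denominators of a differentially algebraic power series can be improved. Krattenthaler and Rivoal (2025) proved the conjecture when the indicial polynomial splits over $\Q$. We show that it fails for every other indicial polynomial, and we give the bound an explicit leading constant which is attained. Our counterexamples are reciprocals of hypergeometric functions with irrational parameters. For two large families of parameters we decide exactly when such a reciprocal is a counterexample, using the contraction of F\"urnsinn and Yurkevich.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\theta=x\frac{\mathrm d}{\mathrm dx}$. A power series $f(x)=\sum_{n\ge0}f_nx^n\in\Qb\ps{x}$ is \emph{differentially algebraic} if
\begin{equation}\label{eq:ade}
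P(x,f,\theta f,\dots,\theta^rf)=0
\end{equation}
for a non-zero polynomial $P\in\Qb[x,y_0,\dots,y_r]$. Algebraic and hypergeometric series are examples, as are the exponential generating functions of the Bernoulli and Bell numbers. Unlike the class of solutions of linear equations, this class is closed under taking reciprocals.

Let $\den(f_n)$ be the least positive integer whose product with $f_n$ is an algebraic integer, and let $D_n(f)$ be the least common multiple of $\den(f_0),\dots,\den(f_n)$. P\'olya and Popken showed that every differentially algebraic series satisfies $\log D_n(f)=O(n\log^2n)$. For linear equations one has $O(n\log n)$, which suggests the following question.

\begin{quote}
\emph{Can $n\log^2n$ be replaced in the P\'olya--Popken bound by a function of slower growth?}
\end{quote}

Mahler~\cite{Mahler} conjectured that it can, and Krattenthaler and Rivoal~\cite{KR} confirmed this for a wide class of equations. We show that in general it cannot. Consider
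\begin{equation}\label{eq:main}
f(x)=\Bigl(\sum_{n\ge0}\frac{x^n}{n^2+1}\Bigr)^{-1}=1-\frac{x}{2}+\frac{x^2}{20}-\frac{x^3}{40}-\frac{43x^4}{6800}+\cdots\in\Q\ps{x},
\end{equation}
which solves $(1-x)\bigl(2(\theta f)^2-f\,\theta^2f+f^2\bigr)=f^3$. We prove in Theorem~\ref{thm:example} that
\[
\log D_n(f)=\tfrac12\,n\log^2n+O(n\log n),
\]
and that already $\log\den(f_n)$ has order $n\log^2n$ for almost all $n$. The reason is that a large prime factor $p$ of $k^2+1$ enters the sum in \eqref{eq:main} at the index $k$, much earlier than it would enter a factorial. Inverting the series then raises $p$ to a power close to $n/k$.

The sum in \eqref{eq:main} is a hypergeometric function with top parameters $\pm i$ and bottom parameters $1\pm i$. Irrational parameters alone do not explain its behaviour. If top and bottom are exchanged, one gets $\sum(n^2+1)x^n$, whose reciprocal has integer coefficients. The two series are told apart by the \emph{contraction}, which F\"urnsinn and Yurkevich~\cite{FY} introduced to decide the algebraicity of hypergeometric functions. It deletes the irrational parameters of the second series and keeps those of the first. In~\cite{FY}, an irrational parameter that survives contraction is an obstruction to algebraicity. Here, under a condition on the degrees of the parameters, it forces denominators of the largest possible order in the reciprocal.

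Section~\ref{sec:history} reviews what was known. The results are stated in Section~\ref{sec:result} and proved in Section~\ref{sec:proof}, and Section~\ref{sec:examples} contains examples.

\section{Previous work}\label{sec:history}

For an algebraic series $F$, Eisenstein's theorem gives $\log D_n(F)=O(n)$. If $F$ is \emph{D-finite}, that is, a solution of a linear differential equation with polynomial coefficients, then the recurrence for its coefficients gives
\begin{equation}\label{eq:dfinite}
\log D_n(F)=O(n\log n),
\end{equation}
see for instance \cite[Thm.~1.6]{BNZ}. The exponential series shows that this is optimal.

The non-linear theory goes back to Hurwitz~\cite{Hurwitz}. We always choose $P$ in \eqref{eq:ade} so that some $\partial P/\partial y_i$ does not vanish at $f$. An equation of least total degree in $y_0,\dots,y_r$ has this property. There are then $\kappa\in\N=\{0,1,2,\dots\}$ and a non-zero $M\in\Qb[X]$ with
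\begin{equation}\label{eq:indicial}
\sum_{i=0}^r\frac{\partial P}{\partial y_i}(x,f,\dots,\theta^rf)\,X^i=x^\kappa M(X)+O(x^{\kappa+1}).
\end{equation}
We call $M$, taken up to a constant factor, the \emph{indicial polynomial} of the equation at $f$. For large $n$, the equation expresses $M(n)f_n$ as a polynomial in the earlier coefficients (see Lemma~\ref{lem:normal}). Solving this recurrence leads to denominators that are essentially products $\prod_{k\le n}M(k)^{\lfloor n/k\rfloor}$. This is the source of the following bound \cite{Polya,Popken}.

\begin{thm}[P\'olya, Popken]\label{thm:PP}
If $f\in\Qb\ps{x}$ is differentially algebraic, then $\log D_n(f)=O(n\log^2n)$.
\end{thm}

Mahler's conjecture is that Theorem~\ref{thm:PP} is not optimal (\cite{Mahler}; we follow the formulation in \cite{KR}). Its weakest form asserts that
\begin{equation}\label{eq:mahler}
\log\den(f_n)=o(n\log^2n)
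\end{equation}
for every differentially algebraic $f$. Products of the above shape do occur as denominators when the equation contains an indeterminate, for example in the Rayleigh functions~\cite{Kishore}. After specialization, however, there can be a great deal of cancellation. Sibuya and Sperber~\cite{SS} proved that each fixed prime occurs in $D_n(f)$ with exponent only $O(n)$. The strongest result towards the conjecture that we know of is the following~\cite{KR}.

\begin{thm}[Krattenthaler--Rivoal]\label{thm:KR}
If all roots of $M$ are rational, then there are positive integers $B,\nu$ such that $\den(f_n)$ divides $B^{n+1}(\nu n+\nu)!^{2\deg M}$ for all $n$. In particular, $\log D_n(f)=O(n\log n)$.
\end{thm}

This theorem shows where a counterexample has to be sought, and we claim no priority for the idea of testing a non-split polynomial such as $X^2+1$. The difficulty is to rule out cancellation in a non-linear recurrence. We avoid it by inverting a series whose coefficients are explicit products.

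The denominators of such series have a history of their own. Christol~\cite{Christol} characterized the globally bounded hypergeometric functions with rational parameters by comparing the order in which top and bottom parameters meet a prime. Hong and Wang~\cite{HW} studied integrality for parameters in quadratic fields. Galo\v{c}kin~\cite{Galochkin} showed that the irrational parameters of a hypergeometric $E$- or $G$-function come in pairs whose differences lie in $\N$. F\"urnsinn and Yurkevich~\cite{FY} proved that a non-polynomial hypergeometric function is algebraic exactly when its contraction has rational parameters that satisfy the interlacing criterion. We use their notions of contraction and reduction, and Definition~\ref{defi:PC} is modelled on Christol's criterion.

Our count of large prime factors follows the method of Chebyshev and Nagell~\cite{Nagell}. For quadratic polynomials it is a weak form of Cilleruelo's asymptotic formula for the least common multiple of their values~\cite{Cilleruelo}. The superadditive majorant in Proposition~\ref{prop:upper} is an arithmetic version of a device from the theory of small divisors~\cite{Siegel,Davie}.

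\section{The optimal bound}\label{sec:result}

We first fix notation. Throughout, $K$ is a number field containing the algebraic numbers under discussion. By Lemma~\ref{lem:normal}, the coefficients of a differentially algebraic series lie in such a field. The letter $\p$ denotes a non-zero prime ideal of $K$, $p$ is the prime number below it, and $v_\p$ is the valuation with value group $\Z$. Put $v_\p^\pm=\max(0,\pm v_\p)$. We say that $\p$ \emph{divides} $\alpha$ if $v_\p(\alpha)>0$. The \emph{weight} of $\p$ is $\ell(\p)=\log\mathrm N\p/[K:\Q]$, and we set
\[
\Delta_n(f)=\sum_\p\ell(\p)\max_{m\le n}v_\p^-(f_m).
\]
This quantity does not depend on $K$. It equals $\log D_n(f)$ if $f\in\Q\ps{x}$, and in general $\Delta_n(f)\le\log D_n(f)\le[K:\Q]\,\Delta_n(f)$. We call $f$ \emph{of factorial type} if $\Delta_n(f)=O(n\log n)$, and \emph{extremal} if $\Delta_n(f)\gg n\log^2n$ for all large $n$.

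\begin{defi}
The \emph{defect} of $\alpha\in\Qb$ is $\delta(\alpha)=1-1/[\Q(\alpha):\Q]$. The defect of a finite multiset is the sum of the defects of its elements. The defect $\delta(M)$ of a polynomial is that of its multiset of roots.
\end{defi}

Thus $\delta(M)=0$ if and only if all roots of $M$ are rational. For $M\in\Q[X]$, the defect is the degree minus the number of irreducible factors, counted with multiplicity.

\begin{thm}\label{thm:main}
Let $M\in\Qb[X]$ be non-zero, and put $F_M(x)=1+\sum_{k\ge1,\,M(k)\ne0}x^k/M(k)$.
\begin{enumerate}[(a)]
\item Every solution $f$ of an equation \eqref{eq:ade} with indicial polynomial $M$ satisfies
\begin{equation}\label{eq:upper}
\Delta_n(f)\le\frac{\delta(M)}2\,n\log^2n+O(n\log n).
\end{equation}
\item The series $1/F_M$ solves an equation of order $\deg M$ with indicial polynomial $M$. If $M$ has an irrational root $\alpha$ of multiplicity $e$, then $1/F_M$ is extremal. More precisely,
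\[
\Delta_n(1/F_M)\ge\frac{e\,\delta(\alpha)}2\,n\log^2n-O(n\log n).
\]
\item If the set of irrational roots of $M$ consists of one number, or of two conjugate quadratic numbers, then $f=1/F_M$ satisfies \eqref{eq:upper} with equality.
\end{enumerate}
\end{thm}

For $\delta(M)=0$, part (a) recovers the growth estimate in Theorem~\ref{thm:KR}. Part (b) shows that the hypothesis of that theorem cannot be relaxed at all.

\begin{cor}
The estimate $\log D_n(f)=o(n\log^2n)$ holds for all solutions of all equations with indicial polynomial $M$ if and only if all roots of $M$ are rational.
\end{cor}

The next theorem treats single coefficients and disproves \eqref{eq:mahler}.

\begin{thm}\label{thm:example}
The series $f$ in \eqref{eq:main} satisfies $\log D_n(f)=\frac12n\log^2n+O(n\log n)$. For all $n$ outside a set of density zero,
\[
\log\den(f_n)\ge\tfrac18\,n\log^2n-O(n\log^{3/2}n).
\]
\end{thm}

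We now ask which hypergeometric functions give counterexamples. For finite multisets $C$ (the top parameters) and $D$ (the bottom parameters) in $\Qb\setminus(-\N)$, put
\begin{equation}\label{eq:hyp}
\F(C,D;x)=\sum_{n\ge0}u_nx^n,\qquad u_n=\prod_{k=0}^{n-1}\frac{\prod_{c\in C}(k+c)}{\prod_{d\in D}(k+d)}.
\end{equation}
The usual ${}_pF_q$ is obtained by including $1$ in $D$. Following~\cite{FY}, the \emph{contraction} is formed by deleting pairs $(c,d)$ with $c-d\in\N$ for as long as possible, each time choosing a pair with the smallest such difference. Deleting afterwards the pairs with $d-c\in\N$ in the same way gives the \emph{reduction}, in which no difference $c-d$ is an integer. Neither operation changes $\delta(C)-\delta(D)$.

Contraction accounts for the cancellation of a factor $k+d$ against an equal factor of the numerator. The next definition also allows rational multiples of $k+d$.

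\begin{defi}\label{defi:PC}
Let $d\in D$ be irrational and let $k\in\Z$. A parameter $\gamma$ \emph{precedes $d$ at $k$} if $\gamma=ad+b$ with $a,b\in\Q$ and $ak-b\in\Z$, where either $0<a<1$, or $a=1$ and $b\ge0$. The \emph{precedence criterion (PC) holds at $d$} if, for every $k$, at least as many elements of $C$ as of $D$ precede $d$ at $k$.
\end{defi}

Note that $d$ precedes itself. The condition is periodic in $k$, so it can be checked in finitely many steps.

\begin{thm}\label{thm:hyp}
Let $F=\F(C,D;x)$.
\begin{enumerate}[(a)]
\item If PC holds at every irrational $d\in D$, then $1/F$ is of factorial type. This applies whenever all bottom parameters of the contraction are rational.
\item If $\delta(C)\le\delta(D)$ and the contraction has an irrational parameter, then $1/F$ is extremal.
\item If PC fails at an irrational $d\in D$ with $C\subset\Q d+\Q$, then $1/F$ is extremal.
\end{enumerate}
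\end{thm}

This gives two complete classifications.

\begin{cor}
If $\delta(C)\le\delta(D)$, then $1/F$ is extremal exactly when the contraction of $F$ has an irrational parameter. If all parameters lie in one quadratic field, then $1/F$ is extremal exactly when PC fails at some irrational $d\in D$. In both situations $1/F$ is otherwise of factorial type.
\end{cor}

\begin{rem}
Three questions are not settled here. First, Popken deduced from Theorem~\ref{thm:PP} that non-zero coefficients satisfy $|f_n|\ge\exp(-O(n\log^2n))$. Our results show that the order of this estimate cannot be improved through a better bound on denominators, but they do not show that it is optimal. Second, we do not know whether the constant $\delta(M)/2$ is attained for every $M$. Third, we do not know whether failure of PC always makes $1/F$ extremal. The last two questions lead to large primes dividing both $k+\alpha$ and $l+\beta$ for unrelated $\alpha$ and $\beta$. This is also the difficulty in Cilleruelo's conjecture~\cite{Cilleruelo} for polynomials of degree at least three.
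\end{rem}

\section{Proofs of the theorems}\label{sec:proof}

We first show how the theorems follow from the auxiliary results, which take up the rest of the section.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is Proposition~\ref{prop:upper}. The series $(1-x)M(\theta)F_M$ is a polynomial, so $F_M$ is D-finite and Lemma~\ref{lem:reciprocal} gives the equation in (b). Let $-\beta$ be an irrational root of $M$ of multiplicity $e$. For all but finitely many $\p$, the following holds: if $\p$ divides $k+\beta$, then $M(k)\ne0$ and $v_\p(M(k))\ge e\,v_\p(k+\beta)$. Proposition~\ref{prop:lower} therefore gives the lower bounds needed for (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The first assertion is Theorem~\ref{thm:main}(c) for $M=X^2+1$, which has defect $1$. The second is Proposition~\ref{prop:single}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
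The three parts are Propositions~\ref{prop:PC}, \ref{prop:contraction} and~\ref{prop:notPC}.
\end{proof}

We begin with the prime factors of the numbers $k+\beta$, where $\beta\in K$ is not a negative integer. For $j\ge1$, the set $\{k\ge1:v_\p(k+\beta)\ge j\}$ is either empty or the positive part of a residue class modulo $m(\p,j)=p^{\lceil j/e_\p\rceil}$, where $e_\p$ is the ramification index. In the second case we call $(\p,j)$ \emph{admissible} and write $k(\p,j)$ for the least element, so that $k(\p,j)\le m(\p,j)$. Since $\sum_{\p\mid p}e_\p\ell(\p)=\log p$, we have
\begin{equation}\label{eq:weights}
\sum_{(\p,j):\ m(\p,j)=p^i}\ell(\p)\le\log p\qquad\text{for each prime power }p^i.
\end{equation}
Sums over $(\p,j)$ run over admissible pairs.

\begin{lem}\label{lem:primes}
Fix $A\ge1$. Uniformly for $0\le n\le N$,
\begin{equation}\label{eq:mass}
\sum_{\p:\ p>AN}\ell(\p)\sum_{k=1}^nv_\p^+(k+\beta)=\delta(\beta)\,n\log N+O(N).
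\end{equation}
Moreover,
\begin{align}
\sum_{(\p,j):\ k(\p,j)\le n}\frac{\ell(\p)}{k(\p,j)}&=\frac{\delta(\beta)}2\log^2n+O(\log n),\label{eq:first}\\
\sum_{k=1}^n\frac1k\sum_{\p:\ p>Ak}\ell(\p)\,v_\p^+(k+\beta)&\ge\frac{\delta(\beta)}2\log^2n-O(\log n).\label{eq:early}
\end{align}
\end{lem}

\begin{proof}
Taking norms gives $\sum_\p\ell(\p)v_\p^+(k+\beta)=\log k+O(1)$. Without the restriction on $p$, the left side of \eqref{eq:mass} would therefore be $n\log N+O(N)$.

Let $S$ be the set of admissible pairs with $p\le AN$ and $k(\p,j)\le N$. It involves $O(N/\log N)$ prime ideals, and $j\,\ell(\p)=O(\log N)$ for each $(\p,j)\in S$. Hence $\sum_S\ell(\p)=O(N)$. The primes with $p\le AN$ thus contribute
\[
\sum_{S}\ell(\p)\Bigl(\frac n{m(\p,j)}+O(1)\Bigr)=n\sum_S\frac{\ell(\p)}{m(\p,j)}+O(N).
\]
By \eqref{eq:weights}, the pairs with $m(\p,j)\ge p^2$, with $N<p\le AN$, or with $p$ in a fixed finite set add only $O(1)$ to the last sum. Let $\nu(p)$ be the number of prime ideals of $\Q(\beta)$ of norm $p$. By Dedekind's factorization theorem, for all but finitely many $p$ the admissible pairs $(\p,1)$ above $p$ have total weight $\nu(p)\log p/[\Q(\beta):\Q]$. Mertens' theorem for $\Q(\beta)$ gives $\sum_{p\le N}\nu(p)(\log p)/p=\log N+O(1)$. So the last sum is $(1-\delta(\beta))\log N+O(1)$, and \eqref{eq:mass} follows.

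If $p>AN$, a residue class modulo a power of $p$ meets $[1,N]$ at most once. Hence \eqref{eq:mass} with $n=N$, together with $\sum_S\ell(\p)=O(N)$, gives
\[
\sum_{k(\p,j)\le N}\ell(\p)=\delta(\beta)N\log N+O(N).
\]
Also by \eqref{eq:mass},
\[
\sum_{k\le N}\ \sum_{p>Ak}\ell(\p)v_\p^+(k+\beta)\ge\delta(\beta)N\log N-O(N).
\]
Partial summation turns these two estimates into \eqref{eq:first} and \eqref{eq:early}.
\end{proof}

For the upper bound we need Hurwitz's recurrence in the following classical form.

\begin{lem}\label{lem:normal}
Let $f$ satisfy \eqref{eq:ade} and \eqref{eq:indicial}. Then $f=\pi+x^sg$, with $s\in\N$, a polynomial $\pi$ and $g\in x\Qb\ps{x}$, in such a way that $M(n+s)\ne0$ for $n\ge1$ and
\begin{equation}\label{eq:normal}
M(\theta+s)\,g=x\,\Phi(x,g,\theta g,\dots,\theta^rg)
\end{equation}
for a polynomial $\Phi$ over $\Qb$. In particular, the coefficients of $f$ lie in a number field.
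\end{lem}

\begin{proof}
Choose $s$ larger than $\kappa$ and than all integer roots of $M$, and let $\pi=\sum_{n\le s}f_nx^n$. Write $P[\pi]$ and $P_i[\pi]$ for the values of $P$ and $\partial P/\partial y_i$ at $(x,\pi,\dots,\theta^r\pi)$. Taylor's formula gives
\[
0=P[\pi]+x^s\sum_iP_i[\pi]\,(\theta+s)^ig+x^{2s}Q(x,g,\dots,\theta^rg)
\]
with a polynomial $Q$. Since $\pi\equiv f\bmod x^{s+1}$, we have $\sum_iP_i[\pi]X^i\equiv x^\kappa M(X)\bmod x^{\kappa+1}$. As $g(0)=0$ and $s>\kappa$, the last two terms of the displayed equation are divisible by $x^{s+\kappa+1}$. Hence so is the polynomial $P[\pi]$. Dividing by $x^{s+\kappa}$ gives \eqref{eq:normal}, which determines the coefficients of $g$ recursively.
\end{proof}

\begin{prop}\label{prop:upper}
Every $f$ satisfying \eqref{eq:ade} and \eqref{eq:indicial} satisfies \eqref{eq:upper}.
\end{prop}

\begin{proof}
It suffices to bound $\Delta_n(g)$, with $g$ as in Lemma~\ref{lem:normal}. After scaling, $M(X+s)=\prod_\beta(X+\beta)$, where no $\beta$ is a negative integer and $\sum_\beta\delta(\beta)=\delta(M)$. Let $B$ be a common denominator of the coefficients of $\Phi$. By \eqref{eq:normal}, the number $B\,g_n\prod_\beta(n+\beta)$ is a linear combination, with algebraic integer coefficients, of products $g_{n_1}\cdots g_{n_t}$ with $t\ge0$ and $n_1+\dots+n_t\le n-1$.

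For $1\le k\le m$ define a function on $\N$ by
\[
\varphi_{k,m}(n)=\Bigl\lfloor\frac nk\Bigr\rfloor+\max\Bigl(0,\Bigl\lfloor\frac{n-k}m\Bigr\rfloor\Bigr).
\]
Both summands are non-decreasing and superadditive. For the second, superadditivity follows from monotonicity if one argument is less than $k$, and otherwise from
\[
\lfloor(n-k)/m\rfloor+\lfloor(n'-k)/m\rfloor\le\lfloor(n+n'-2k)/m\rfloor.
\]
Moreover $\varphi_{k,m}(n)\ge\varphi_{k,m}(n-1)+1$ whenever $n\ge1$ and $n\equiv k\bmod m$. Indeed, the first summand jumps at $k$ and the second at $k+m,k+2m,\dots$

Now put
\[
\varphi_\p(n)=n\,v_\p(B)+\sum_\beta\sum_j\varphi_{k(\p,j),\,m(\p,j)}(n),
\]
where the inner sum is over the pairs $(\p,j)$ admissible for $\beta$. Only the finitely many terms with $k(\p,j)\le n$ are non-zero. The function $\varphi_\p$ is non-negative, non-decreasing and superadditive, and
\[
\varphi_\p(n)-\varphi_\p(n-1)\ge v_\p(B)+\sum_\beta v_\p^+(n+\beta).
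\]
Induction on $n$ gives $v_\p^-(g_n)\le\varphi_\p(n)$. Consequently
\[
\Delta_n(g)\le n\log B+n\sum_\beta\Biggl(\ \sum_{k(\p,j)\le n}\frac{\ell(\p)}{k(\p,j)}+\sum_{m(\p,j)\le n}\frac{\ell(\p)}{m(\p,j)}\Biggr).
\]
The first inner sum is given by \eqref{eq:first}. The second is $O(\log n)$ by \eqref{eq:weights}.
\end{proof}

We turn to reciprocals. From now on $F=\sum u_kx^k\in K\ps{x}$ with $u_0=1$.

\begin{lem}\label{lem:reciprocal}
Let $L\in K[x][\theta]$ have order $r$ and satisfy $L\equiv M(\theta)\bmod x$ with $M\ne0$. If $LF=b\in K[x]$, then $f=1/F$ solves an equation of order $r$ with indicial polynomial $M$.
\end{lem}

\begin{proof}
The expression $y^{r+1}\bigl(L(1/y)-b\bigr)$ is a polynomial in $x,y,\dots,\theta^ry$ that vanishes at $f$. Its linearization at $f$ is the operator $h\mapsto-f^{r+1}L(f^{-2}h)$. This is $-M(\theta)$ modulo $x$, because $f(0)=1$.
\end{proof}

For the series \eqref{eq:hyp} one can take $L=\prod_{d\in D}(\theta+d-1)-x\prod_{c\in C}(\theta+c)$, so that $M=\prod_{d\in D}(X+d-1)$.

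The denominators of $1/F$ are governed by the first slopes of the Newton polygons of $F$. Put
\[
\lambda_{\p,n}=\max_{1\le k\le n}\frac{v_\p^-(u_k)}k,\qquad\Lambda_n(F)=\sum_\p\ell(\p)\lambda_{\p,n}.
\]

\begin{lem}\label{lem:slope}
We have $n\Lambda_n(F)-\Delta_n(F)\le\Delta_n(1/F)\le n\Lambda_n(F)$. In particular, if $F$ is D-finite, then $\Delta_n(1/F)=n\Lambda_n(F)+O(n\log n)$.
\end{lem}

\begin{proof}
Fix $\p$, and write $\lambda=\lambda_{\p,n}$ and $f=1/F$. We have
\begin{equation}\label{eq:compositions}
f_m=\sum_{t\ge0}\ \sum_{\substack{k_1+\dots+k_t=m\\k_i\ge1}}(-1)^tu_{k_1}\cdots u_{k_t}.
\end{equation}
So $v_\p(f_m)\ge-m\lambda$ for $m\le n$, which gives the upper bound.

For the lower bound we may assume $\lambda>0$. Let $k\le n$ be maximal with $v_\p(u_k)=-k\lambda$, so that $k\ge1$. Let $m\le n$ be maximal with $v_\p(f_m)=-m\lambda$; it exists because $f_0=1$. Suppose that $m+k\le n$. In the relation $\sum_iu_if_{m+k-i}=0$, the term $i=k$ then has valuation $-(m+k)\lambda$, and all other terms have larger valuation. This is impossible. Hence $m>n-k$, and
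\[
v_\p^-(f_m)=m\lambda\ge n\lambda-v_\p^-(u_k).
\]
Summing over $\p$ gives the lower bound. The last assertion follows from \eqref{eq:dfinite}.
\end{proof}

\begin{prop}\label{prop:lower}
Let $F$ be D-finite, and let $\mathcal B\subset K$ consist of one irrational number or of two conjugate quadratic numbers. Let $e_\beta\ge1$ be given for $\beta\in\mathcal B$. Suppose that, for all but finitely many $\p$, we have $v_\p^-(u_k)\ge e_\beta\,v_\p^+(k+\beta)$ for all $k\ge1$ and $\beta\in\mathcal B$. Then
\[
\Delta_n(1/F)\ge\frac12\sum_{\beta\in\mathcal B}e_\beta\,\delta(\beta)\;n\log^2n-O(n\log n).
\]
\end{prop}

\begin{proof}
Choose $A\ge1$ so large that the hypothesis holds whenever $p>A$. We claim that, after increasing $A$, each $\p$ divides $k+\beta$ for at most one pair $(\beta,k)$ with $1\le k<p/A$.

Two such pairs $(\beta,k)$ and $(\beta,l)$ have $p\mid k-l$, so $k=l$. Two pairs $(\beta,k)$ and $(\beta',l)$ with $\beta\ne\beta'$ give a rational number $k+l+\beta+\beta'$ divisible by $\p$. Its numerator is $O(\max(k,l))$, so it vanishes if $A$ is large. This leaves finitely many $k$, hence finitely many $\p$, and we exclude these by increasing $A$ again.

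By the claim,
\[
\Lambda_n(F)\ge\sum_{\beta\in\mathcal B}e_\beta\sum_{k=1}^n\frac1k\sum_{p>Ak}\ell(\p)\,v_\p^+(k+\beta).
\]
Now apply \eqref{eq:early} and Lemma~\ref{lem:slope}.
\end{proof}

In Lemma~\ref{lem:slope} the index $m$ depends on $\p$. To treat a single coefficient we have to show that most indices work for most primes at once.

\begin{prop}\label{prop:single}
Let $f$ be the series \eqref{eq:main}. For all but $O(N/\sqrt{\log N})$ integers $n\in(N,2N]$ we have $\log\den(f_n)\ge\frac18n\log^2n-O(n\log^{3/2}n)$.
\end{prop}

\begin{proof}
Here $u_m=1/(m^2+1)$. Let $T$ be the set of pairs $(k,p)$ with $1\le k\le\sqrt N$ and $p>4k$ a prime factor of $k^2+1$. For such a pair $v_p(k^2+1)=1$, and each of $k$ and $p$ determines the other. Adding \eqref{eq:early} for $\beta=i$ and $\beta=-i$ gives
\begin{equation}\label{eq:T}
\sum_{(k,p)\in T}\frac{\log p}k\ge\frac18\log^2N-O(\log N).
\end{equation}

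Fix $(k,p)\in T$ and write $n=qk+\rho$ with $0\le\rho<k$. Suppose that $m\ne k$ and $j=v_p(m^2+1)\ge1$. Then $m\ge(j+1)k$. For $j\le2$ this follows from $m\ge p-k>3k$. For $j\ge3$ it follows from $m^2+1\ge p^j>4^jk^2$, which gives $m\ge2^jk$.

Consider a term of valuation $-J$ in the expression \eqref{eq:compositions} for $f_n$. If it has a part $m\ne k$ with $p\mid m^2+1$, then $n\ge(J+1)k$, so $J<q$. Otherwise $J$ is the number of parts equal to $k$. Thus $J\le q$, with equality exactly when $q$ parts equal $k$. The remaining parts then have sum $\rho$ and fill the $q+1$ gaps around these. The terms with $J=q$ therefore add up to $(-u_k)^qH_\rho(q)$, where
\[
H_\rho(q)=[x^\rho]F^{-q-1}=\sum_{t=0}^{\rho}\binom{-q-1}t[x^\rho](F-1)^t.
\]
It follows that $v_p(f_n)=-\lfloor n/k\rfloor$ unless $H_\rho(q)\equiv0\bmod p$. In the latter case we call $(k,p)$ \emph{bad} for $n$.

Since $\rho<k<p$, the polynomial $H_\rho$ has $p$-integral coefficients. It has degree $\rho$, and its leading coefficient $(-1/2)^\rho/\rho!$ is a $p$-adic unit. So it has fewer than $k$ roots modulo $p$. The integers $n$ for which $(k,p)$ is bad therefore lie in at most $k^2$ classes modulo $kp$, and at most $Nk/p+k^2$ of them belong to $(N,2N]$.

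Let $E(n)$ be the sum of $(\log p)/k$ over the pairs in $T$ that are bad for $n$. As $p\le N+1$ on $T$,
\[
\frac1N\sum_{N<n\le2N}E(n)\le\sum_{(k,p)\in T}\Bigl(\frac{\log p}p+\frac{k\log p}N\Bigr)=O(\log N).
\]
Hence $E(n)\le\log^{3/2}N$ with $O(N/\sqrt{\log N})$ exceptions. Finally,
\[
\log\den(f_n)\ge n\Bigl(\sum_{(k,p)\in T}\frac{\log p}k-E(n)\Bigr)-\sum_{(k,p)\in T}\log p.
\]
The last sum is $O(\sqrt N\log N)$, and \eqref{eq:T} completes the proof.
\end{proof}

For the rest of the section $F=\F(C,D;x)$. Let $d\in D$ be irrational and let $\gamma=ad+b$ be a parameter with $a,b\in\Q$. For $k,l\in\N$, the number $l+\gamma$ is a rational multiple of $k+d$ if and only if $l=ak-b$, and then the ratio is $a$. Parameters outside $\Q d+\Q$ never give such a multiple. Hence there is $k_0$ such that, for $k\ge k_0$ and every parameter $\gamma$,
\begin{equation}\label{eq:precedes}
\gamma\text{ precedes }d\text{ at }k\iff\frac{l+\gamma}{k+d}\in\Q\ \text{ for some }l\in\{0,\dots,k\},
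\end{equation}
and this $l$ is unique.

\begin{prop}\label{prop:PC}
If PC holds at every irrational $d\in D$, then $1/F$ is of factorial type. The hypothesis is satisfied if all bottom parameters of the contraction are rational.
\end{prop}

\begin{proof}
Sort the irrational factors $l+\gamma$ of $u_n$ in \eqref{eq:hyp} into classes modulo $\Q^\times$. In a class that contains factors of the denominator, choose such a factor $k+d$ with $k$ maximal. If $k\ge k_0$, then \eqref{eq:precedes} and PC show that the class contains at least as many factors of the numerator as of the denominator. So all irrational factors of the denominator cancel, except for some with index below $k_0$. Each cancellation leaves a rational number from a fixed finite set.

Let $G=\sum r_nx^n$ be the hypergeometric series formed from the rational parameters alone. We have shown that there is an integer $B\ge1$ such that $B^nu_n/r_n$ is an algebraic integer for all $n$. Thus $\Lambda_n(F)\le\Lambda_n(G)+\log B$. By Lemma~\ref{lem:reciprocal} and Proposition~\ref{prop:upper}, the series $1/G$ is of factorial type. Lemma~\ref{lem:slope} now gives first $\Lambda_n(G)=O(\log n)$ and then $\Delta_n(1/F)=O(n\log n)$.

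For the second assertion, the contraction pairs each irrational $d'\in D$ with its own top parameter $c\in d'+\N$. If $d'$ precedes $d$ at $k$, then so does $c$.
\end{proof}

For the two lower bounds, let $\Psi(N)$ be the total weight of the primes $\p$ with $v_\p(u_n)<0$ for some $n\le N$. If $k$ is the first such index, then $\lambda_{\p,n}\ge1/k$ for $n\ge k$. Hence $\Lambda_n(F)\ge\int_1^n\Psi(t)\,t^{-2}\,\mathrm dt$. By Lemma~\ref{lem:slope}, the series $1/F$ is extremal as soon as
\begin{equation}\label{eq:goal}
\Psi(N)\gg N\log N\qquad\text{for all large }N.
\end{equation}

Call $\p$ \emph{large} if $p>AN$, where $A$ is a sufficiently big constant depending on $C$ and $D$. At a large prime all parameters are integral, and $k+\gamma$ is a unit if $\gamma$ is rational and $0\le k\le N$. If $\gamma$ is irrational, a large prime divides $k+\gamma$ for at most one $k$ in this range. It does so with bounded multiplicity, since $\ell(\p)\gg\log N$. In particular $v_\p(u_n)=O(1)$ for $n\le N$. Applying \eqref{eq:mass} to $\beta=(k_1+\gamma)/m$ and $n=\lfloor N/(2m)\rfloor$, we also obtain the following fact.

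\begin{itemize}
\item[$(*)$] Fix an irrational $\gamma\in K$ and a progression $k_1+m\N\subset\N$. For large $N$, the large primes that divide $k+\gamma$ for some $k<N$ in this progression have total weight $\gg N\log N$.
\end{itemize}

Let $w_n$ be the coefficients of the reduction of $F$. Then $u_n=R(n)w_n$ for a rational function $R$ without zeros or poles in $\N$. The next lemma uses the rule that the contraction removes the smallest differences first.

\begin{lem}\label{lem:pole}
If the contraction has an irrational bottom parameter $d_0$ and the reduction has only rational parameters, then $R$ has an irrational pole.
\end{lem}

\begin{proof}
Order the coset $d_0+\Z$ like $\Z$, and consider only parameters in this coset. All of them are deleted on the way to the reduction. Up to a constant, a deleted pair $(c,d)$ contributes to $R(X)$ the factor $\prod_{d\le\gamma<c}(X+\gamma)$ if $c\ge d$, and $\prod_{c\le\gamma<d}(X+\gamma)^{-1}$ otherwise. So the order of $R$ at $-\gamma$ is
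\[
\omega(\gamma)=\#\{c\in C:c>\gamma\}-\#\{d\in D:d>\gamma\}.
\]
Assume that $\omega\ge0$ on the coset. A contraction step that deletes $(c,d)$ lowers $\omega$ by one on the interval $d\le\gamma<c$ and leaves it unchanged elsewhere. By minimality of $c-d$, this interval contains no top parameter. Before the step we therefore had $\omega(\gamma)\ge\omega(d-1)+1\ge1$ on it. So $\omega\ge0$ persists throughout the contraction. But the contraction has no top parameter $c\ge d_0$, so its function $\omega$ is negative at $d_0-1$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:contraction}
If $\delta(C)\le\delta(D)$ and the contraction has an irrational parameter, then $1/F$ is extremal.
\end{prop}

\begin{proof}
The inequality $\delta(C)\le\delta(D)$ passes to the contraction and to the reduction. If either of them has an irrational parameter, it therefore has an irrational bottom parameter. We prove \eqref{eq:goal} in two cases.

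Suppose first that the reduction has only rational parameters. Then $w_n$ is a unit at all large primes for $n\le N$. By Lemma~\ref{lem:pole}, $R$ has an irrational pole $-\gamma$. The numerator of $R$ does not vanish at $-\gamma$. So, with finitely many exceptions, a prime $\p$ dividing $n+\gamma$ has $v_\p(R(n))<0$. Now \eqref{eq:goal} follows from $(*)$.

Suppose next that the reduction has an irrational bottom parameter $d$. Applying \eqref{eq:mass} with $\beta=\gamma-1$ for each parameter $\gamma$, we find for $n\le N$ that
\[
\sum_{\p\text{ large}}\ell(\p)v_\p(u_n)=(\delta(C)-\delta(D))\,n\log N+O(N)\le O(N).
\]
The negative terms on the left have total size $O(\Psi(N))$. Since $\sum_\p\ell(\p)|v_\p(R(n))|=O(\log N)$, it follows that
\begin{equation}\label{eq:support}
\sum_{\p\text{ large}}\ell(\p)\,|v_\p(w_n)|=O(N+\Psi(N))\qquad(0\le n\le N).
\end{equation}

Let $N=tW$ with positive integers $t$ and $W$. Call $\p$ \emph{exceptional} if it divides $c-d+h$ for a top parameter $c$ of the reduction and an integer $h$ with $|h|<W$. These numbers are non-zero by the definition of the reduction. Hence the exceptional primes have total weight $O(W\log N)$.

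Let $\p$ be large and not exceptional, and suppose that it divides $k+d$, where $iW\le k<(i+1)W$ and $0\le i<t$. Then $\p$ divides no $l+c$ with $l$ in the same interval and $c$ a top parameter of the reduction. Therefore $v_\p(w_{(i+1)W}/w_{iW})<0$, and at least one of $w_0,w_W,\dots,w_{tW}$ is not a unit at $\p$. From $(*)$ and \eqref{eq:support} we obtain
\[
N\log N\ll\frac{N\log N}t+(t+1)\bigl(N+\Psi(N)\bigr),
\]
with a constant independent of $t$. Fixing $t$ large enough gives \eqref{eq:goal} for the multiples $N$ of $t$. It follows for all large $N$ because $\Psi$ is non-decreasing.
\end{proof}

\begin{prop}\label{prop:notPC}
If PC fails at an irrational $d\in D$ with $C\subset\Q d+\Q$, then $1/F$ is extremal.
\end{prop}

\begin{proof}
By periodicity there is a progression of integers $k\ge k_0$ at which more elements of $D$ than of $C$ precede $d$. Let $k<N$ lie in this progression, and let $\p$ be a large prime dividing $k+d$.

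Suppose that $\p$ divides $l+c$, where $0\le l\le k$ and $c=ad+b\in C$. Then $\p$ divides the rational number $l+b-ak$. Its numerator is $O(N)$, so it is zero by the choice of $A$. By \eqref{eq:precedes}, $c$ precedes $d$ at $k$. Moreover, each parameter that precedes $d$ at $k$ contributes to $u_{k+1}$ exactly one factor divisible by $\p$, and this factor has valuation $v_\p(k+d)$. Hence $v_\p(u_{k+1})<0$, and \eqref{eq:goal} follows from $(*)$.
\end{proof}

\section{Examples}\label{sec:examples}

We return first to the two series of Section~\ref{sec:intro}.

\begin{ex}
We have
\[
\sum_{n\ge0}\frac{x^n}{n^2+1}=\F(\{\pm i\},\{1\pm i\};x),\qquad\sum_{n\ge0}(n^2+1)x^n=\F(\{1\pm i\},\{\pm i\};x).
\]
In both cases $\delta(C)=\delta(D)=1$ and the reduction is $1/(1-x)$. The first series equals its contraction, so its reciprocal is extremal. The second contracts to $1/(1-x)$, so its reciprocal is not. Thus the contraction cannot be replaced by the reduction in our classification.
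\end{ex}

The next example determines the least order of an equation with an extremal solution.

\begin{ex}
Let $\beta$ be algebraic of degree $m\ge2$, and take $M=X+\beta$. The series $f=1/F_M$ solves the Riccati equation
\[
\theta f=\beta f-\Bigl(\beta+\frac x{1-x}\Bigr)f^2,
\]
and Theorem~\ref{thm:main}(c) gives $\Delta_n(f)=\frac{m-1}{2m}\,n\log^2n+O(n\log n)$. So order one suffices over every number field other than $\Q$.

A series in $\Q\ps{x}$ that solves a first order equation also solves one defined over $\Q$. The indicial polynomial then lies in $\Q[X]$ and has degree at most one, so the series is of factorial type. Over $\Q$, the order two of \eqref{eq:main} is therefore the least possible.
\end{ex}

Classical special functions show the same behaviour.

\begin{ex}
Let $\nu$ be algebraic of degree $m\ge2$, and consider the Bessel series
\[
F(x)=\sum_{n\ge0}\frac{x^n}{n!\,(\nu+1)\cdots(\nu+n)},\qquad\theta(\theta+\nu)F=xF.
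\]
By Lemma~\ref{lem:reciprocal}, the indicial polynomial for $1/F$ is $X(X+\nu)$. Proposition~\ref{prop:lower} applies with $\mathcal B=\{\nu\}$ and $e_\nu=1$. Together with \eqref{eq:upper} it gives $\Delta_n(1/F)=\frac{m-1}{2m}\,n\log^2n+O(n\log n)$.
\end{ex}

\begin{ex}
Let $u_0=1$ and $(n^3+4)u_{n+1}=(n^3+2)u_n$. The top parameters are the cube roots of $2$, and the bottom parameters are those of $4$. The two cubics have the same number of roots modulo every large prime, and $\delta(C)=\delta(D)=2$. Counting prime factors in the numerator and in the denominator therefore does not exclude that they cancel. No top and bottom parameter differ by an integer, however, so Theorem~\ref{thm:hyp}(b) shows that the reciprocal of $\sum u_nx^n\in\Q\ps{x}$ is extremal.
\end{ex}

Finally, the hypothesis $\delta(C)\le\delta(D)$ in Theorem~\ref{thm:hyp}(b) cannot be dropped.

\begin{ex}
Let $\xi$ be an irrational algebraic number, and put
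\[
F=\F\bigl(\{\tfrac\xi2,\tfrac\xi2+\tfrac12\},\{\xi,1\};x\bigr),\qquad G=\F\bigl(\{\tfrac\xi2,\tfrac\xi2+\tfrac13\},\{\xi,1\};x\bigr).
\]
Both are Gaussian hypergeometric functions equal to their contractions, and $\delta(C)=2\delta(D)>0$ for both. For $F$, the parameter $\xi/2$ precedes $\xi$ at even $k$, and $\xi/2+1/2$ precedes it at odd $k$. So PC holds, and $1/F$ is of factorial type although its indicial polynomial $X(X+\xi-1)$ has an irrational root. For $G$, no top parameter precedes $\xi$ at odd $k$. Hence $1/G$ is extremal by Theorem~\ref{thm:hyp}(c).
\end{ex}

\end{document}
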